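\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Palais--Smale sequences]{Palais--Smale sequences on the group of
area-preserving diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the energy functional of two-dimensional ideal hydrodynamics
violates the Palais--Smale condition, on every compact oriented surface and
between any two smoothly isotopic configurations, even if convergence is
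required only in the energy norm. This answers a question of Khesin,
Misio{\l}ek and Shnirelman. On a closed surface we determine which smooth paths
are limits of Palais--Smale sequences, and at which levels: every path that
conserves the momenta of the Killing fields occurs.
\end{abstract}
\maketitle

\section{Introduction}

The configurations of an ideal fluid filling a compact surface $M$ form the
group $\D$ of area-preserving diffeomorphisms isotopic to the identity. The
motions of the fluid are the geodesics of the right-invariant $L^2$ metric on
$\D$, that is, the critical points of the energy $E$ on paths with fixed ends
\cite{Arn,EM}. On a complete finite-dimensional manifold the energy satisfies
the Palais--Smale condition, and the variational theory of geodesics rests on
this fact \cite{Pal}. In several respects $\D$ behaves like such a manifold: its
geodesics exist for all time and, for closed $M$, its exponential map is
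Fredholm \cite{EMP}. In connection with the problem of joining two
configurations by a fluid motion\footnote{~See \cite{DHM} for the present state
of this problem on the flat torus. In dimension three shortest paths need not
exist \cite{Sh1}, which led to the generalized flows of \cite{Bre}.}, Khesin,
Misio{\l}ek and Shnirelman asked whether $E$ satisfies the Palais--Smale
condition in two dimensions \cite[Section 5.3, Problem 9]{KMS}.

We prove that it does not, whatever the surface and the ends\footnote{~No norms
are specified in \cite{KMS}. We measure $dE$ in the $H^1$ metric induced on
paths by the $L^2$ metric, as one does in finite dimensions, and we rule out
even convergence in the energy norm. Other choices are discussed in Section 5.
The corresponding question for strong Sobolev metrics is raised in \cite{BM}.}.
In fact, almost critical paths need not resemble fluid motions at all. Let
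$\gamma$ be any smooth path that conserves the momenta of the Killing fields of
$M$. We attach to it an explicit finite number $c(\gamma)$ and show that
$\gamma$ is the uniform limit of a Palais--Smale sequence at every level
$c\ge c(\gamma)$. On a closed surface no other smooth paths and no other levels
occur. The missing energy is stored in a thin fast jet running along a closed
curve, and the centrifugal force of the jet drives the rest of the fluid along
$\gamma$. By parallel transport along very short paths the jet can be moved to
any other curve, and it can be reversed, so that the twisting it has produced is
undone\footnote{~The closest earlier work known to us is that of Shnirelman
\cite{Sh2} on driving steady flows into one another by arbitrarily small forces.
It concerns velocities and does not prescribe the final configuration. The idea
of balancing a force by the stress of fine oscillations is familiar from convex
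integration \cite{DS}.}.

Section 2 sets up the variational problem and defines $c(\gamma)$. Section 3
contains the properties of thin jets. The main results, Theorems
\ref{thm1}--\ref{thm3}, are stated and proved in Section 4, and Section 5
discusses their scope.

\section{The energy functional}

Let $(M,g)$ be a compact connected oriented Riemannian surface with smooth,
possibly empty, boundary and with area form $\mu$. Let $\D$ be the group of
smooth area-preserving diffeomorphisms that can be joined to $Id$ by a smooth
path of such maps. We write $\X$ for the space of smooth divergence-free fields
tangent to $\partial M$, $H$ for its closure in $L^2$, and $P$ for the
orthogonal projection onto $H$, which annihilates gradients. The symbols
$\ip{\cdot}{\cdot}$ and $\norm{\cdot}$ refer to $L^2$.

A \emph{path} is a continuous, piecewise smooth map $\eta:[a,b]\to\D$. It is
determined by its starting point and its velocity
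$w=\partial_t\eta\circ\eta^{-1}\in\X$, and we concatenate paths by concatenating
their velocities. The length $\int\norm{w}\,dt$ defines a distance $d$ on $\D$.
If $M$ is isometrically embedded in $\R^q$, then $d$ dominates the distance of
$L^2(M;\R^q)$. The covariant derivative along $\eta$ of a field $v(t)\in\X$ is
\begin{equation*}
D_tv=\partial_tv+P\nabla_wv,
\end{equation*}
and since $w\in\X$ we have
\begin{equation}\label{metric}
\frac{d}{dt}\ip{v_1}{v_2}=\ip{D_tv_1}{v_2}+\ip{v_1}{D_tv_2}.
\end{equation}

For $\varphi\in\D$ let $\Omega_\varphi$ be the set of paths $\eta:[0,1]\to\D$
from $Id$ to $\varphi$, and put
\begin{equation*}
E(\eta)=\frac12\int_0^1\norm{w}^2dt=\frac12\int_0^1\norm{\partial_t\eta}^2dt .
\end{equation*}
A tangent vector to $\Omega_\varphi$ at $\eta$ has the form $V\circ\eta$, where
$V:[0,1]\to\X$ is continuous, piecewise smooth and vanishes at both ends. The
first variation and its norm are
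\begin{equation*}
dE_\eta(V)=\int_0^1\ip{w}{D_tV}\,dt,\qquad
\abs{dE_\eta}=\sup\Bigl\{dE_\eta(V):\ \int_0^1\norm{D_tV}^2dt\le1\Bigr\}.
\end{equation*}
A sequence $\eta_n\in\Omega_\varphi$ is a \emph{Palais--Smale sequence at level}
$c$ if $E(\eta_n)\to c$ and $\abs{dE_{\eta_n}}\to0$. The Palais--Smale condition
at level $c$ requires every such sequence to have a convergent subsequence.

We will estimate $\abs{dE_\eta}$ by comparing $w$ with an almost parallel field.
By a \emph{lift} of a path we mean a piecewise $C^1$ map $v:[a,b]\to\X$ with
finitely many jumps, which may also occur at $a$ and $b$. Set
\begin{equation*}
\Var(v)=\int_a^b\norm{D_tv}\,dt+\sum\norm{\text{jumps of }v}.
\end{equation*}
By \eqref{metric}, $\norm{v(t)}\le\norm{v(a)}+\Var(v)$. We say that the path
\emph{carries $v_0$ to $v_1$ with error $\eps$} if it has a lift with
$v(a)=v_0$, $v(b)=v_1$ and $\Var(v)\le\eps$. This property is unchanged if the
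path is run faster. Errors add when paths are concatenated or lifts are added.

\begin{lem}\label{slope}
Let $\eta\in\Omega_\varphi$ and $0\le\vartheta<1$. Let $v$ be a lift of
$\eta|_{[0,1-\vartheta]}$, and put $v=0$ on $(1-\vartheta,1]$. Then
\begin{equation*}
\abs{dE_\eta}\le\Bigl(\int_0^1\norm{w-v}^2dt\Bigr)^{1/2}
+\Var\bigl(v|_{[0,1-\vartheta]}\bigr)+\sqrt\vartheta\,\norm{v(1-\vartheta)}.
\end{equation*}
\end{lem}

\begin{proof}
If $\int\norm{D_tV}^2\le1$, then \eqref{metric} and $V(1)=0$ give
$\norm{V(t)}\le\sqrt{1-t}$. Write $w=(w-v)+v$ in the first variation and
integrate the second term by parts on $[0,1-\vartheta]$.
\end{proof}

For $V\in H$ let $\Def V=\frac12\mathcal L_Vg$, taken in the sense of
distributions in the interior of $M$. This is a trace-free symmetric tensor, and
$\abs{\Def V}$ denotes its pointwise operator norm. Define
\begin{equation*}
\mathcal B=\{V\in H:\ \Def V\in L^\infty,\ \abs{\Def V}\le1\},\qquad
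\norm{f}_*=\sup_{V\in\mathcal B}\ip{f}{V}\in[0,\infty].
\end{equation*}
From now on $\gamma\in\Omega_\varphi$ denotes a smooth path, $u$ its velocity,
and
\begin{equation*}
f=\partial_tu+P\nabla_uu
\end{equation*}
the force needed to move the fluid along $\gamma$. The Euler equation is $f=0$.
We put
\begin{equation}\label{level}
c(\gamma)=\frac12\sup_{0\le t\le1}\Bigl(\norm{u(t)}^2+\norm{f(t)}_*\Bigr).
\end{equation}
Thus $c(\gamma)\ge E(\gamma)$, with equality for geodesics. Let
$\mathfrak k\subset\X$ be the space of Killing fields tangent to $\partial M$.

\begin{lem}\label{finite}
The number $c(\gamma)$ is finite if and only if $\ip{u(t)}{K}$ is constant for
every $K\in\mathfrak k$. Each $\Omega_\varphi$ contains a smooth path with this
property.
\end{lem}

\begin{proof}
For $K\in\mathfrak k$ we have $\frac{d}{dt}\ip uK=\ip fK$. As
$\mathfrak k\subset\mathcal B$, the condition is necessary. Korn's theorem states
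that an $L^2$ field with $\Def V\in L^2$ belongs to $H^1$, and that
$\norm{V}_{H^1}\le C(\norm V+\norm{\Def V})$.\footnote{~See \cite[Chapter
III]{DL} for Euclidean domains. In a chart, $\Def V$ differs by terms of order
zero from the Euclidean symmetrized gradient of the one-form dual to $V$.} By
Rellich's theorem it follows that $\norm V\le C\norm{\Def V}$ for such $V$ in
$H\cap\mathfrak k^\perp$. Hence $\norm f_*\le C\norm f$ if
$f\perp\mathfrak k$, and the condition is sufficient.

Now take any smooth $\gamma\in\Omega_\varphi$ and let $K(t)$ be the orthogonal
projection of $u(t)$ onto $\mathfrak k$. Let $k(t)$ be the path of isometries
with $k(0)=Id$ and velocity $-k_*K$. Then $k\circ\gamma$ has velocity
$k_*(u-K)\perp\mathfrak k$. The identity component of the isometry group is
compact, so there is $K_0\in\mathfrak k$ whose flow satisfies
$e^{K_0}=k(1)^{-1}$. The path $e^{tK_0}\circ k(t)\circ\gamma(t)$ lies in
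$\Omega_\varphi$, and its velocity projects to the constant $K_0$.
\end{proof}

\section{Thin jets}

A \emph{curve} is a smooth embedding $\Gamma$ of a circle $\R/\ell\Z$ in the
interior of $M$, and $L=\abs{\Gamma'}$ denotes its speed. Except for the
auxiliary curve in the proof of Lemma \ref{train}, we take $\ell=1$ and $L$
constant, so that $L$ is the length of $\Gamma$. In oriented Fermi coordinates
$(s,n)$ we have $\mu=j\,ds\wedge dn$. Replacing $n$ by $y=\int_0^nj\,dn'$ we
obtain coordinates near $\Gamma$ in which
\begin{equation}\label{coord}
\mu=ds\wedge dy,\qquad g=L^2ds^2+L^{-2}dy^2+O(y).
\end{equation}
Near an arc of $\Gamma$ these coordinates depend only on that parametrized arc,
and they vary smoothly with $\Gamma$. We write $V=V^s\partial_s+V^y\partial_y$
and $\tau=L^{-1}\partial_s$. The divergence-free field with stream function
$\theta$ is $X_\theta=\theta_y\partial_s-\theta_s\partial_y$.

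For a smooth function $k(s)$ define $N(k)\in H$ by
\begin{equation}\label{flux}
\ip{N(k)}{V}=\int k(s)V^y(s,0)\,ds=\int_{y<0}d(k\chi_0)(V)\,\mu,\qquad V\in\X.
\end{equation}
Here $\chi_0(y)$ is a fixed cutoff with $\chi_0(0)=1$, and the second equality
is the divergence theorem. The last expression shows that
$\norm{N(k)}\le C\norm k_{C^1}$, and that $N(k)$ varies continuously in $H$ along
smooth families $(\Gamma,k)$.

Throughout, $h>0$ is a small parameter, and the constants in $O(\cdot)$ may
depend on everything except $h$.

\begin{lem}\label{normal}
Let $Y$ be a smooth field supported in $\{\abs y\le2h\}$. Put
$a=g(Y,\partial_s)$, $b=g(Y,\partial_y)$ and $\bar b(s)=\int b\,dy$. Then
\begin{equation*}
\norm{PY-N(\bar b)}\le Ch^{1/2}\sup\abs a+Ch^{3/2}\sup\abs{\partial_sb}.
\end{equation*}
In particular $\norm{PY}=O(h^{1/2})$ if $a=O(1)$ and
$b,\partial_sb=O(h^{-1/2})$.
\end{lem}

\begin{proof}
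The function $Q=\int_{-\infty}^yb\,dy'-\bar b\,\mathbf 1_{y>0}$ is supported in
$\{\abs y\le2h\}$ and jumps by $-\bar b$ across $\Gamma$. For $V\in\X$, the
divergence theorem on both sides of $\Gamma$ gives
$\int(bV^y+Q_sV^s)\,\mu=\ip{N(\bar b)}{V}$. Therefore
\begin{equation*}
\ip{Y-N(\bar b)}{V}=\int(a-Q_s)V^s\mu .
\end{equation*}
Since $\abs{Q_s}\le4h\sup\abs{\partial_sb}$ and the band has area $O(h)$, the
estimate follows.
\end{proof}

Put $k_\Gamma=L^{-2}g(\nabla_{\partial_s}\partial_s,\partial_y)|_{y=0}$ and
$T_\Gamma=-N(k_\Gamma)$. As $L$ is constant, $\nabla_{\partial_s}\partial_s$ is
normal to $\Gamma$, and an integration by parts gives
\begin{equation}\label{tension}
\ip{T_\Gamma}{V}=\int_0^1\Def V(\tau,\tau)\big|_{y=0}\,ds,\qquad V\in\X.
\end{equation}
This is the logarithmic rate at which $V$ changes the length of $\Gamma$. The
next lemma says that the fields $T_\Gamma$ are enough to produce all the forces
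we need.

\begin{lem}\label{hull}
Every $F\in H$ with $\norm F_*\le1$ lies in the closed convex hull of the fields
$T_\Gamma$.
\end{lem}

\begin{proof}
Otherwise there are $V\in H$ and $m\in\R$ with
$\ip{T_\Gamma}{V}\le m<\ip FV$ for all $\Gamma$. Take an interior isothermal
chart, $g=e^{2\lambda}\abs{dx}^2$, and let $D$ be the matrix of $\Def V$ in the
frame $e^{-\lambda}\partial_i$. Let $p(s)$ be a plane ellipse of Euclidean length
one, parametrized by arclength. Let $\Gamma_{z,r}$ be the curve traced by
$z+rp$. Its length is $r\ell_r(z)$, where
$\ell_r(z)=\int_0^1e^{\lambda(z+rp(s))}ds$. For a test function $a\ge0$ and small
$r$ we have
\begin{gather*}
\int a(z)\ip{T_{\Gamma_{z,r}}}{V}\,dz=\int D:\Sigma_r\,dx,\\
\Sigma_r(x)=e^{\lambda(x)}\int_0^1\frac{a}{\ell_r}\bigl(x-rp(s)\bigr)\,
p'(s)\otimes p'(s)\,ds .
\end{gather*}
Indeed, this follows from \eqref{tension} when $V$ is smooth, and both sides are
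continuous in $V\in H$. The left side is at most $m\int a$. As $r\to0$,
$\Sigma_r$ tends to $a\int p'\otimes p'\,ds$ in $C_c^\infty$. Letting the ellipse
flatten in the direction of a unit vector $e$, we obtain $D(e,e)\le m$ in the
sense of distributions. Since $D$ is trace-free, the same inequality for
$e^\perp$ reads $D(e,e)\ge-m$. Hence $m\ge0$ and $V\in m'\mathcal B$ for every
$m'>m$. This gives $\ip FV\le m$, a contradiction.
\end{proof}

Fix $G\in C_c^\infty(-1,1)$ with $\int G'^2=1$, and $\chi\in C_c^\infty(-2,2)$
with $\chi=1$ on $[-1,1]$. The \emph{jet} along $\Gamma$ is the field
\begin{equation*}
J_\Gamma=h^{-1/2}G'(y/h)\,\tau\in\X .
\end{equation*}
It satisfies $\norm{J_\Gamma}=1+O(h)$, and $\ip{J_\Gamma}{Y}=O(h^{1/2})$ for every
fixed bounded field $Y$. We first let a jet drift with the fluid.

\begin{lem}\label{drift}
Let $\Gamma_t$ be the image under $\gamma(t)$ of a fixed curve, parametrized with
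constant speed $L(t)$ and smoothly in $t$. Write $J=J_{\Gamma_t}$. There is a
smooth family $Z(t)\in\X$ with $\norm Z=O(h^{1/2})$ and the following properties.
\begin{enumerate}
\item[(i)] If $A'=-A\ip{T_{\Gamma_t}}{u}$ on some interval, then $w=u+Z+AJ$
satisfies there
\begin{equation*}
\partial_tw+P\nabla_ww=f-A^2T_{\Gamma_t}+O(h^{1/2})\quad\text{in }H.
\end{equation*}
\item[(ii)] If $A$ is piecewise smooth and $\int_a^bA/L\,dt=0$, then the flows of
$u+Z+AJ$ and of $u+Z$ from time $a$ to time $b$ coincide.
\end{enumerate}
\end{lem}

\begin{proof}
Use the moving coordinates \eqref{coord} of $\Gamma_t$, and let $\xi$ be the
velocity of the points with fixed $(s,y)$. The field $u-\xi$ is divergence-free
near $\Gamma_t$ and tangent to it. Hence $u-\xi=X_\psi$ with $\psi(t,s,0)=0$. Put
$Z=-X_{\chi(y/h)\psi}$. Then $u+Z=\xi$ for $\abs y\le h$. In this band the flow
of $u+Z+AJ$ is given by $s'=h^{-1/2}G'(y/h)A/L$, $y'=0$, and outside the band
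$J=0$. This proves (ii).

The function $\psi$ and its derivatives in $t$ and $s$ are $O(y)$. So $Z^s=O(1)$
and $Z^y=O(h)$. The same bounds hold for their derivatives in $t$ and $s$, while
a derivative in $y$ costs a factor $h^{-1}$. In particular
$\norm Z=O(h^{1/2})$. On $\{\abs y\le2h\}$ the components of $u+Z-\xi$ are also
$O(1)$ and $O(h)$, so that $\nabla_{u+Z-\xi}Z=O(1)$.

Let $\dot Y=\partial_tY+[\xi,Y]$ be the time derivative of the components of a
field $Y$ in the moving coordinates. Then
\begin{equation*}
\partial_tY+\nabla_wY=\dot Y+\nabla_Y\xi+\nabla_{w-\xi}Y .
\end{equation*}
We apply this to $Y=Z$ and to $Y=AJ$, and use $\nabla_J(u+Z)=\nabla_J\xi$. The
result is
\begin{equation}\label{expand}
\partial_tw+\nabla_ww=\partial_tu+\nabla_uu+Y_0+Y_1+A^2\nabla_JJ,
\end{equation}
where
\begin{equation*}
Y_0=\dot Z+\nabla_Z(\xi+u)+\nabla_{u+Z-\xi}Z,\qquad
Y_1=\Bigl(A'-\frac{AL'}{L}\Bigr)J+2A\nabla_J\xi .
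\end{equation*}
The field $Y_0$ is bounded and supported in $\{\abs y\le2h\}$, so
$\norm{Y_0}=O(h^{1/2})$. Next,
$g(\nabla_{\partial_s}\xi,\partial_s)=\frac12\partial_tg_{ss}=LL'+O(y)$, whence
\begin{equation*}
g(Y_1,\partial_s)=h^{-1/2}G'(y/h)\,(A'L+AL')+O(h^{1/2}).
\end{equation*}
By \eqref{tension} we have $L'=L\ip{T_{\Gamma_t}}{u}$, so $A'L+AL'=0$. The
function $g(Y_1,\partial_y)$ and its $s$-derivative are $O(h^{-1/2})$. Lemma
\ref{normal} therefore gives $\norm{PY_1}=O(h^{1/2})$.

Finally, $\nabla_JJ=h^{-1}G'(y/h)^2L^{-2}\nabla_{\partial_s}\partial_s$. Since
$g(\nabla_{\partial_s}\partial_s,\partial_s)=\frac12\partial_sg_{ss}=O(y)$, this
field has $a=O(1)$ in the notation of Lemma \ref{normal}. Moreover
$\partial_sb=O(h^{-1})$, and $\bar b=k_{\Gamma_t}+O(h)$ in $C^1$. Hence
$P\nabla_JJ=-T_{\Gamma_t}+O(h^{1/2})$, and (i) follows from \eqref{expand}.
\end{proof}

A family of paths depending on $h$ is called \emph{short} if its parameter
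interval is independent of $h$ and its velocity is $O(h^{1/2})$ in $H$. A short
path carries any fixed $Y\in\X$ to itself with error $O(h^{1/2})$, because
$\norm{\nabla_wY}\le\norm w\sup\abs{\nabla Y}$. On jets, however, short paths act
nontrivially.

\begin{lem}\label{train}
For any two curves $\Gamma_0,\Gamma_1$ and any $\eps>0$ there is a short path
which, for small $h$, carries $J_{\Gamma_0}$ to $J_{\Gamma_1}$ with error $\eps$.
\end{lem}

\begin{proof}
Passing through a third curve disjoint from both, we may assume that $\Gamma_0$
and $\Gamma_1$ are disjoint. For small $\delta>0$ choose a curve
$\Gamma:\R/2\Z\to M$, of variable speed $L(s)$, such that\footnote{~Two disjoint
parametrized arcs can be shrunk and moved, by an ambient isotopy, to two equally
oriented segments of a line in a chart. For those the existence of $\Gamma$ is
clear.}
\begin{equation*}
\Gamma(s)=\Gamma_0(s),\qquad\Gamma(s+1)=\Gamma_1(s),\qquad
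\delta\le s\le1-\delta .
\end{equation*}
Let $\zeta:\R/2\Z\to[0,1]$ be smooth, supported in $(\delta,1-\delta)$ and equal
to $1$ on $[2\delta,1-2\delta]$. In the coordinates \eqref{coord} of $\Gamma$
put, for $0\le t\le1$,
\begin{equation*}
w=\chi(y/h)\,\partial_s,\qquad v=X_\theta,\qquad
\theta=h^{1/2}\zeta(s-t)L(s)^{-1}G(y/h).
\end{equation*}
Then $w\in\X$ and $\norm w=O(h^{1/2})$. On the support of $v$ we have
$w=\partial_s$, so that
\begin{equation*}
\partial_tv+\nabla_wv=h^{-1/2}\zeta(s-t)G'(y/h)\nabla_{\partial_s}\tau+O(h^{1/2})
\end{equation*}
pointwise. As $\tau$ has unit length along $\Gamma$, we have
$g(\nabla_{\partial_s}\tau,\partial_s)=O(y)$, and Lemma \ref{normal} gives
$\norm{D_tv}=O(h^{1/2})$. Both $\norm{v(0)-J_{\Gamma_0}}$ and
$\norm{v(1)-J_{\Gamma_1}}$ are at most $2\sqrt\delta+O(h)$. It suffices to take
$4\sqrt\delta<\eps$.
\end{proof}

In Lemma \ref{train} the particles travel with the jet. In the next lemma the
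jet is reversed while every particle returns to its place.

\begin{lem}\label{reverse}
For any curve $\Gamma$ and any $\eps>0$ there is a short closed path which, for
small $h$, carries $J_\Gamma$ to $-J_\Gamma$ with error $\eps$.
\end{lem}

\begin{proof}
We first work on the flat cylinder $(\R/2\pi\Z)\times\R$, with coordinates
$(x_1,x_2)$ and measure $dx/2\pi$. For a compactly supported divergence-free
field $W$, the operator $\mathcal A_W=P\nabla_W$ preserves the divergence-free
fields of class $H^\infty=\bigcap_kH^k$. Put
\begin{equation*}
\alpha=G(x_2),\qquad\beta=G(x_2-2),\qquad a=e^{-x_2}\alpha,\qquad
b=e^{x_2}\beta .
\end{equation*}
For $\nu\in\{0,\pi/2\}$ and $\phi=x_1+\nu$ consider the divergence-free fields
\begin{equation*}
W_\nu=(a'\cos\phi,\ a\sin\phi),\qquad Y_\nu=(b'\cos\phi,\ b\sin\phi).
\end{equation*}
The supports of $W_\nu$ and $Y_\nu$ are disjoint, so their flows commute. The
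operators $\mathcal A_{W_\nu}$ and $\mathcal A_{Y_\nu}$ do not commute, as we now
compute.

Let $S=U(x_2)\partial_1$ with $U\in C_c^\infty(\R)$. Then
$\mathcal A_{W_\nu}S=aU'\sin\phi\,\partial_1-\nabla p$, where
\begin{equation*}
p=-k(x_2)\cos\phi,\qquad k=\tfrac12e^{-\abs{\cdot}}*(aU').
\end{equation*}
On the support of $Y_\nu$ only the pressure term survives. Hence
\begin{equation*}
\mathcal A_{Y_\nu}\mathcal A_{W_\nu}S=-P\nabla_{Y_\nu}\nabla p
=-P\bigl(kb'\cos^2\phi+k'b\sin^2\phi,\ (k'b'-k''b)\sin\phi\cos\phi\bigr).
\end{equation*}
The sum over the two values of $\nu$ is $-(kb)'\partial_1$. The support of $b$
lies above that of $a$, so $kb=\frac12(\int\alpha U')\,\beta$. This gives the
first of the formulas
\begin{equation*}
\sum_\nu\mathcal A_{Y_\nu}\mathcal A_{W_\nu}S
=\frac12\Bigl(\int\alpha'U\Bigr)\beta'\partial_1,\qquad
\sum_\nu\mathcal A_{W_\nu}\mathcal A_{Y_\nu}S
=\frac12\Bigl(\int\beta'U\Bigr)\alpha'\partial_1,
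\end{equation*}
and the second is obtained in the same way. Thus the operator
$R=\sum_\nu[\mathcal A_{Y_\nu},\mathcal A_{W_\nu}]$ acts on the orthonormal pair
$S_1=\alpha'\partial_1$, $S_2=\beta'\partial_1$ by
\begin{equation}\label{rotation}
RS_1=\tfrac12S_2,\qquad RS_2=-\tfrac12S_1 .
\end{equation}

Follow the fields $W_\nu,Y_\nu,-W_\nu,-Y_\nu$ in this order, each for a time
$\delta$, first with $\nu=0$ and then with $\nu=\pi/2$. This path is closed.
Start from a unit vector $S$ in the plane of $S_1,S_2$. On a leg with velocity
$W$, entered with the value $v_0$, take the lift
\begin{equation*}
v(t)=\bigl(1-t\mathcal A_W+\tfrac12t^2\mathcal A_W^2\bigr)v_0,\qquad
D_tv=\tfrac12t^2\mathcal A_W^3v_0 .
\end{equation*}
The total variation is $O(\delta^3)$. Multiplying the eight polynomials, we find
that the final value is $S+\delta^2RS+O(\delta^3)$. So the loop carries $S$ to
$e^{\delta^2R}S$ with error $O(\delta^3)$, uniformly in $S$. Repeat it $m$ times,
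where $m\delta^2=2\pi$. By \eqref{rotation} the resulting loop carries $S_1$ to
$-S_1$ with error $O(\delta)$. We fix $m$ so large that this error is less than
$\eps/2$.

Compactly supported smooth divergence-free fields are dense among the
divergence-free fields of class $H^1$, and gradients of test functions are dense
in the kernel of $P$. Indeed, in either case a field of the larger space
orthogonal to the smaller one is free of divergence and curl and belongs to
$L^2$, so it vanishes. On each leg, $v$ and $(1-P)\nabla_Wv$ are polynomials in
$t$. Approximating their coefficients, we obtain a lift $v$ from $S_1$ to $-S_1$
and a function $p$, both supported in a fixed compact set, such that
\begin{equation}\label{model}
\int\norm{\partial_tv+\nabla_Wv-\nabla p}\,dt+\sum\norm{\text{jumps of }v}<\eps/2 .
\end{equation}

It remains to transplant this construction to $M$. Let $n$ be the integer part
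of $L^2/(2\pi h)$, and put $x_1=2\pi ns$, $x_2=y/h$, $\kappa=h/L$. On any band
where $x_2$ is bounded, \eqref{coord} gives
\begin{equation*}
\mu=\frac{h}{2\pi n}\,dx_1\wedge dx_2,\qquad
\kappa^{-2}g=dx_1^2+dx_2^2+O(h)\quad\text{in }C^1 .
\end{equation*}
For a compactly supported field $Y$ on the cylinder, let $Y^h$ be the field on
$M$ with the same components, repeated $n$ times along $\Gamma$. It is
divergence-free if $Y$ is, and
\begin{gather*}
\norm{Y^h}=\kappa h^{1/2}(1+O(h))\norm Y,\\
\nabla_{W^h}Y^h=(\nabla_WY)^h+O(h),\qquad
\operatorname{grad}_g(\kappa^2p)=(\nabla p)^h+O(h),
\end{gather*}
where the last two errors are measured in components. Also
$J_\Gamma=(1+O(h))\,\kappa^{-1}h^{-1/2}S_1^h$. The path with velocity $W^h$ is
short, and it is closed because $W_\nu^h$ and $Y_\nu^h$ have disjoint supports.
By \eqref{model}, the lift $\kappa^{-1}h^{-1/2}v^h$ has variation at most
$\eps/2+O(h)$.
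\end{proof}

\section{Limits of Palais--Smale sequences}

We say that $\eta_n$ \emph{converges uniformly} to $\gamma$ if
$\sup_td(\eta_n(t),\gamma(t))\to0$.

\begin{thm}\label{thm1}
Let $\gamma\in\Omega_\varphi$ be smooth and let $c(\gamma)\le c<\infty$. Then
$\gamma$ is the uniform limit of a Palais--Smale sequence in $\Omega_\varphi$ at
level $c$.
\end{thm}

\begin{proof}
By a diagonal argument we may assume $c>c(\gamma)$. Given $0<\eps<1$, we
construct $\eta\in\Omega_\varphi$ with
\begin{equation}\label{goal}
\abs{E(\eta)-c}+\abs{dE_\eta}+\sup_td(\eta(t),\gamma(t))\le C\eps .
\end{equation}
In this proof $C$ depends only on $M$, $\gamma$ and $c$. The thickness $h$ is
chosen last.

\smallskip
\emph{Choice of the curves.} Put $\rho=2c-\norm u^2$. Then $\rho>\norm f_*$ and
$\rho'=-2\ip fu$. By Lemma \ref{hull}, at each time $f/\rho$ is approximated by a
convex combination of fields $T_\Gamma$. If the curves are moved by $\gamma$, the
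approximation persists at nearby times. A partition of unity in $t$ therefore
gives curves $\Gamma^1_t,\dots,\Gamma^m_t$ moving with $\gamma$, and continuous
weights $\lambda_i(t)\ge0$ with sum one, such that
\begin{equation*}
\norm{\bar T-f/\rho}\le\eps\quad\text{on }[0,1],\qquad
\bar T=\sum_i\lambda_iT_{\Gamma^i_t}.
\end{equation*}

We use these curves one at a time\footnote{~This is the chattering construction
of control theory \cite{Gam}.}. Divide $[0,1]$ into $n$ equal intervals $I$, and
divide each $I$ into consecutive pieces of lengths $\int_I\lambda_i$, omitting
those of length zero. On the $i$-th piece put $\Gamma_t=\Gamma^i_t$, and write
$T_n(t)=T_{\Gamma_t}$. If $\mathbf 1_i$ is the indicator function of the union of
the $i$-th pieces, then $\int_0^t(\mathbf 1_i-\lambda_i)F\to0$ as $n\to\infty$,
uniformly in $t$, for every continuous $F$ with values in $\R$ or $H$. Define
\begin{equation*}
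A_n=\sqrt{\rho(0)}\,\exp\Bigl(-\int_0^t\ip{T_n}{u}\Bigr),\qquad
\bar A=\sqrt{\rho(0)}\,\exp\Bigl(-\int_0^t\ip{\bar T}{u}\Bigr).
\end{equation*}
Then $A_n\to\bar A$ uniformly. The same formula with $f/\rho$ in place of
$\bar T$ gives $\sqrt\rho$, and so
\begin{equation}\label{mean}
\abs{\bar A^2-\rho}+\norm{f-\bar A^2\bar T}\le C\eps .
\end{equation}
The functions $r_n=A_n^2T_n-\bar A^2\bar T$ take their values in a compact subset
of $H$ that is independent of $n$, and $\int_0^tr_n\to0$ uniformly. Choose the
orthogonal projection $\Pi$ onto a finite-dimensional subspace of $\X$ so that
$\norm{r_n-\Pi r_n}\le\eps$ for all $n$ and $t$. Then fix $n\ge1/\eps$ so large
that $A=A_n$ and $z=\int_0^t\Pi r_n$ satisfy
\begin{equation}\label{corrector}
\abs{A-\bar A}\le\eps,\qquad\norm z_{C^1(M)}\le\eps,\qquad
\norm{f-A^2T_{\Gamma_t}+\partial_tz}\le C\eps .
\end{equation}
The last bound follows from \eqref{mean}.

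\smallskip
\emph{The path.} Let $[t_{j-1},t_j]$, $1\le j\le l$, be all the pieces. Choose
$t_j^*$ in the $j$-th piece so that $A/L$ has the same integral over
$[t_{j-1},t_j^*]$ as over $[t_j^*,t_j]$. Let $\sigma(t)=\pm1$ change sign exactly
at the times $t_j^*$. On each piece take the velocity
\begin{equation}\label{velocity}
w=u+Z+\sigma AJ_{\Gamma_t},
\end{equation}
with $Z$ given by Lemma \ref{drift}. We interrupt this motion finitely many
times. At $t_j^*$ we insert the closed path of Lemma \ref{reverse}. At $t_j$, for
$j<l$, we insert the path of Lemma \ref{train} that carries the old jet to the new
one. Both lemmas are applied with error $\eps/l$.

By Lemma \ref{drift}(ii), the configuration reached at the end of any piece does
not change if we delete the closed paths and the term $\sigma AJ_{\Gamma_t}$.
Write the path that remains as $\gamma\circ\beta$, where $\gamma$ is held fixed
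during the insertions. The velocity of $\beta$ is the pull-back by $\gamma$ of
$Z$, or of the velocity in Lemma \ref{train}. Hence $\beta$ is short. Left
translation by $\gamma(t)$ multiplies speeds by at most $\sup\abs{D\gamma(t)}$. It
follows that at the end of the $j$-th piece we are at distance $O(h^{1/2})$ from
$\gamma(t_j)$. At the very end we append $\varphi\circ\beta$ run backwards. This
is a short path, and it ends exactly at $\varphi$.

We now run all the inserted and appended paths $h^{-1/4}$ times faster. Their
speeds and their total duration become $O(h^{1/4})$. The whole path has duration
$1+O(h^{1/4})$, and rescaling time to $[0,1]$ defines $\eta\in\Omega_\varphi$. The
rescaling multiplies velocities by $1+O(h^{1/4})$ and does not affect the
variation of a lift.

\smallskip
\emph{Estimates.} By \eqref{mean} and \eqref{corrector}, the velocity
\eqref{velocity} satisfies
\begin{equation*}
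\norm w^2=\norm u^2+A^2+O(h^{1/2}),\qquad\bigl|\norm u^2+A^2-2c\bigr|\le C\eps .
\end{equation*}
For small $h$ this bounds the first term of \eqref{goal}. It also bounds the
third term, since the speeds of $\eta$ and $\gamma$ are at most $C$ and the pieces
have length at most $\eps$.

On the pieces take the lift $v=w+z$. By Lemma \ref{drift}(i) and
\eqref{corrector},
\begin{equation*}
\norm{D_tv}\le\norm{f-A^2T_{\Gamma_t}+\partial_tz}+\norm{\nabla_wz}+O(h^{1/2})
\le C\eps+O(h^{1/2}).
\end{equation*}
Each inserted path carries the fixed smooth field $u+z$ to itself with error
$O(h^{1/2})$. It carries the old value of $\sigma AJ_{\Gamma_t}$ to the new one
with error $C\eps/l$. The old and the new value of $Z$ are $O(h^{1/2})$. So $v$
extends over the $2l-1$ insertions to a lift of all of $\eta$ but the appended
part, with
\begin{equation*}
\Var(v)\le C\eps+O(h^{1/2}).
\end{equation*}
In particular $\norm v\le C$ for small $h$. Outside a set of times of measure
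$O(h^{1/4})$, the velocity of $\eta$ differs from $v$ by at most
$C\eps+O(h^{1/4})$. Lemma \ref{slope}, with $\vartheta=O(h^{1/4})$, yields
$\abs{dE_\eta}\le C\eps+O(h^{1/8})$. Taking $h$ small, we obtain \eqref{goal}.
\end{proof}

The answer to the question of \cite{KMS} follows.

\begin{thm}\label{thm2}
For every $\varphi\in\D$ there is $c_\varphi<\infty$ with the following property.
At each level $c>c_\varphi$ there is a Palais--Smale sequence in $\Omega_\varphi$
no subsequence of which converges in $H^1([0,1];L^2(M;\R^q))$. If
$\Omega_\varphi$ contains a geodesic $\gamma$, one can take
$c_\varphi=E(\gamma)$. In particular, for $\varphi=Id$ the Palais--Smale condition
fails at every positive level.
\end{thm}

\begin{proof}
Take a smooth $\gamma\in\Omega_\varphi$ with $c(\gamma)<\infty$, which exists by
Lemma \ref{finite}, and put $c_\varphi=c(\gamma)$. For a geodesic this equals
$E(\gamma)$. Let $\eta_n$ be the sequence of Theorem \ref{thm1}. The limit of a
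convergent subsequence could only be $\gamma$. But $E$ is continuous on
$H^1([0,1];L^2)$, whereas $E(\eta_n)\to c>c(\gamma)\ge E(\gamma)$.
\end{proof}

On a closed surface the threshold \eqref{level} is exact.

\begin{thm}\label{thm3}
Suppose that $\partial M=\emptyset$. A smooth path $\gamma\in\Omega_\varphi$ is
the uniform limit of a Palais--Smale sequence at level $c\in\R$ if and only if
$c\ge c(\gamma)$.
\end{thm}

The proof needs an approximation result.

\begin{lem}\label{density}
If $\partial M=\emptyset$, every $V\in\mathcal B$ is the limit in $H$ of fields
$V_\delta\in\X$ with $\limsup_{\delta\to0}\sup\abs{\Def V_\delta}\le1$.
\end{lem}

\begin{proof}
The operator $\Def$ has injective symbol, so $V\in W^{1,4}$ by elliptic
regularity. By the Hodge decomposition, $V=X_\theta+V_0$ with $V_0$ smooth and
$\theta\in W^{2,4}\subset C^1$. The operator $\Lambda\theta=\Def X_\theta$ has
order two and smooth coefficients. Take a partition of unity $\chi_i$ subordinate
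to charts and a standard mollifier $m_\delta\ge0$. Put
$S_\delta=\sum_im_\delta*(\chi_i\,\cdot)$, acting on tensors through their
components in orthonormal frames. Then
\begin{equation*}
\Lambda S_\delta\theta-S_\delta\Lambda\theta
=\sum_i[\Lambda,m_\delta*](\chi_i\theta)+\sum_im_\delta*[\Lambda,\chi_i]\theta .
\end{equation*}
The first sum is bounded by
$C\delta\norm{m_\delta}_{L^{4/3}}\norm\theta_{W^{2,4}}\le C'\delta^{1/2}$. The
second tends to zero uniformly, because the tensors $[\Lambda,\chi_i]\theta$ are
continuous and have sum zero. So $V_\delta=X_{S_\delta\theta}+V_0$ satisfies
$\Def V_\delta=S_\delta\Def V+o(1)$ uniformly, and
$\abs{S_\delta\Def V}\le\sum_im_\delta*\chi_i\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Only the necessity remains to be shown. Along any path, the equation $D_tv=0$
for $v\in\X$ can be written as
\begin{equation*}
\partial_tv+\nabla_wv=(1-P)\nabla_vw,
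\end{equation*}
because $[w,v]\in\X$. This is a linear transport equation whose right side is
bounded on every $H^k$, and it transports $\operatorname{div}v$. It thus defines
a parallel transport\footnote{~Parallel transport in the smooth category is
obtained in this way, one Sobolev space at a time, in \cite[Lemma 2]{CK} for
diffeomorphisms of the circle.} $\mathcal P_t:\X\to\X$, which is an isometry by
\eqref{metric}. Put
\begin{equation*}
\bar w=\int_0^1\mathcal P_t^{-1}w\,dt,\qquad
V(t)=\mathcal P_t\int_0^t\bigl(\mathcal P_{t'}^{-1}w-\bar w\bigr)\,dt'.
\end{equation*}
Then $V$ vanishes at both ends, $D_tV=w-\mathcal P_t\bar w$, and
$dE_\eta(V)=\int\norm{D_tV}^2$. Hence the function $\norm{w(t)}$ lies within
$\abs{dE_\eta}$ of the constant $\norm{\bar w}$ in $L^2(0,1)$.

Let $\eta_n$ be a Palais--Smale sequence at level $c$ that converges uniformly to
$\gamma$, with velocities $w_n$. By what we have just seen,
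$\norm{w_n(t)}\to\sqrt{2c}$ in $L^2(0,1)$. Also $\partial_t\eta_n\to\partial_t\gamma$
weakly in $L^2([0,1]\times M)$, while $Y\circ\eta_n\to Y\circ\gamma$ strongly for
every continuous field $Y(t,x)$. So $w_n\to u$ weakly, and for every test
function $\zeta\ge0$ on $(0,1)$,
\begin{equation}\label{defect}
\int\zeta\norm{w_n-u}^2dt\longrightarrow\int\zeta\bigl(2c-\norm u^2\bigr)dt .
\end{equation}
For $Y\in\X$ the variations $V=\zeta Y$ have bounded norm along $\eta_n$.
Therefore
\begin{align*}
o(1)=dE_{\eta_n}(\zeta Y)
&=\int\zeta'\ip{w_n}{Y}\,dt+\iint\zeta\Def Y(w_n,w_n)\,\mu\,dt\\
&=-\int\zeta\ip fY\,dt+\iint\zeta\Def Y(w_n-u,w_n-u)\,\mu\,dt+o(1).
\end{align*}
Since $\zeta$ is arbitrary, \eqref{defect} gives $2c\ge\norm{u(t)}^2$ and
\begin{equation*}
\ip{f(t)}{Y}\le\bigl(2c-\norm{u(t)}^2\bigr)\sup\abs{\Def Y}
\end{equation*}
for all $t$. By Lemma \ref{density}, $\norm{f(t)}_*\le2c-\norm{u(t)}^2$, that is,
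$c(\gamma)\le c$.
\end{proof}

\section{Comments}

The negative answer does not depend on our choice of the weak metric on paths.
Enlarging the norm of the variations only decreases $\abs{dE}$, and strengthening
the topology only makes convergence harder. The field $D_tV\circ\eta$ is obtained
from $\partial_t(V\circ\eta)\in L^2(M;\R^q)$ by orthogonal projections. Hence the
sequences of Theorem \ref{thm2} also violate the Palais--Smale condition for the
norm of $H^1([0,1];H^s)$, $s>2$, on paths in the Sobolev groups of \cite{EM}. Nor
can the condition be rescued by asking only that uniform limits of Palais--Smale
sequences be critical, since the path $\gamma$ in Theorem \ref{thm1} need not
solve the Euler equation.

The inequality $c\ge c(\gamma)$ says that the force along $\gamma$ can be supplied
by a Reynolds stress whose total trace is at most the spare amount
$2c-\norm{u}^2$. It plays the role that subsolutions play for weak solutions of
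the Euler equation \cite{DS}. Here, however, the approximating objects are paths
of smooth diffeomorphisms with exactly prescribed ends.

We do not decide whether every $\varphi\in\D$ is reached by a true fluid motion.
We also make no claim about the variant of the Palais--Smale condition in which
the force is required to tend to zero in a strong norm such as $H^s$. Our paths
change the sign of the vorticity carried by the particles of the jet, which
Kelvin's theorem forbids for solutions. What Theorems \ref{thm1}--\ref{thm3} show
is that smallness of $dE$ retains no trace of this conservation law.

\end{document}
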